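\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\renewcommand{\P}{{\rm P}}
\newcommand{\E}{{\rm E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\vone}{\boldsymbol 1}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{rem}[defn]{Remark}
\newtheorem{ass}[defn]{Assumption}
\newenvironment{proof}{\noindent{\bf Proof }}{\hfill$\square$\par\medskip}

\begin{document}

\title{Turning corners: the stationary distribution of Markov-modulated
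Brownian networks in polylogarithmic time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Markov-modulated Brownian motions regulated in an orthant of any
dimension $d$. The reflection matrices are completely-$\mathcal S$ and depend on
the phase, the faces may be sticky, and contact with a face may trigger a change
of phase. Under exponential stability, we prove that the stationary distribution
is within $\varepsilon$ in total variation of a mixture of
$O(\log^{4d}(1/\varepsilon))$ products of Erlang distributions, and that such a
mixture is obtained from one non-negative least-squares problem. For a given
model, the stationary distribution is thus computed deterministically in time
polynomial in $\log(1/\varepsilon)$. This is new even for ordinary reflecting
Brownian motion, where the known guarantees are polynomial in $1/\varepsilon$.
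The proof yields a polynomial rate in the invariance principle for every
completely-$\mathcal S$ matrix, and a stability estimate for the basic adjoint
relationship.
\end{abstract}

\section{Introduction}
\label{s:intro}

A buffer seldom works alone. Its output feeds other buffers, its idle periods
starve them, and a controller may respond to an empty buffer by switching the
whole system to another regime. One would like to know the stationary
distribution of such a network as precisely as one knows that of a single
buffer.

For a single buffer fed by a Markov-modulated Brownian motion (MMBM), the
stationary distribution is matrix-exponential (Rogers~\cite{rogers},
Asmussen~\cite{asmussen}). Latouche and Nguyen~\cite{ln} show that this remains
true when the boundary is sticky or acts on the phase: the level enters only
through a factor $I-e^{Kx}$, and $K$ is computed by fast algorithms. Our purpose
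is to show that both the matrix-exponential form and the existence of a fast
algorithm survive in every dimension, up to an exponentially small error.

The process $\{Z(t),\varphi(t)\}$ has its level in $S=[0,\infty)^d$ and its
phase in $\MM=\{1,\ldots,m\}$. It satisfies
\begin{equation}
\label{e:Z}
Z(t)=Z(0)+\int_0^t\mu_{\varphi(s)}\ud s
+\int_0^t\Sigma_{\varphi(s)}^{1/2}\ud W(s)+\int_0^tR_{\varphi(s)}\ud L(s),
\end{equation}
where $W$ is a standard Brownian motion in $\RR^d$ and the regulator $L_i$,
$1\le i\le d$, is continuous, non-decreasing, and increases only when $Z_i=0$.
It is convenient to write $L_0(t)=t$. The phase is governed by generators
$Q_0,\ldots,Q_d$ on $\MM$: it jumps from $j$ to $k\ne j$ with intensity
\begin{equation}
\label{e:hazard}
\sum_{i=0}^d(Q_i)_{jk}\ud L_i(t).
\end{equation}
Thus $Q_0$ describes the environment, and $Q_i$, which may be zero, describes
the reaction of the system to the $i$th buffer being empty. With $m=1$ we
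recover the semimartingale reflecting Brownian motion (SRBM) of heavy traffic
theory.

The faces are made sticky by the change of clock of Harrison and
Lemoine~\cite{hl}, in the phase-dependent version of~\cite{ln}. Given constants
$\omega_{ij}\in(0,\infty]$, let $\Gamma$ be the inverse of
\[
V(t)=t+\sum_{i=1}^d\int_0^t\omega_{i,\varphi(s)}^{-1}\ud L_i(s),
\]
and let $Y(t)=Z(\Gamma(t))$ and $\bar\varphi(t)=\varphi(\Gamma(t))$. Denote by
$\nu_0$ the stationary distribution of $(Z,\varphi)$, and define the boundary
measures by $\nu_i(f)=\E_{\nu_0}\int_0^1f(Z,\varphi)\ud L_i$. By the ergodic
theorem, the stationary distribution of $(Y,\bar\varphi)$ is
\begin{equation}
\label{e:G}
G(\mathrm dx,j)=\gamma\Big(\nu_0(\mathrm dx,j)
+\sum_{i=1}^d\omega_{ij}^{-1}\nu_i(\mathrm dx,j)\Big),
\end{equation}
where $\gamma$ is the normalizing constant.

Our main result is Theorem~\ref{t:main}. We fix, independently of the model, a
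list of $n^4$ Erlang distributions. Among the non-negative mixtures of their
products, we choose one that minimizes an explicit quadratic residual of the
balance equations. If the process is exponentially stable, then the resulting
distribution $G^n$ satisfies
\[
\|G^n-G\|\le Ce^{-cn}
\]
in total variation, and it is computed in $n^{O(d)}$ bit operations. Nothing is
required of the reflection matrices beyond the condition for the process to
exist.

Most earlier work in several dimensions concerns the case $m=1$. Exact formulas
are available for special data, such as the skew-symmetric models of Harrison
and Williams~\cite{hw2}, and in dimension two (Franceschi and
Raschel~\cite{fr}). The standard numerical method is the projection algorithm of
Dai and Harrison~\cite{dh}, to whom we owe the idea of treating the balance
equations by least squares. Its justification relies on a uniqueness conjecture
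for signed solutions, and Blanchet and Chen~\cite{bc} point out that no rate of
convergence is known even if the conjecture is granted. Lu and Zhu~\cite{lz}
have recently proved signed uniqueness for $M$-matrices, and have shown that it
fails for some completely-$\mathcal S$ matrices. Saure, Glynn and
Zeevi~\cite{sgz} impose non-negativity, as we do, in a linear program on a grid.

Error bounds are known for simulation methods (Budhiraja, Chen and
Rubenthaler~\cite{bcr}, Blanchet {\it et al.}~\cite{bc,bcsg}). They require a
Lipschitz Skorokhod map, and the cost of an accuracy $\varepsilon$ is a power of
$1/\varepsilon$. Neural approximations of the Laplace transform perform well in
experiments (Dai and Zhang~\cite{dz}, Wang~\cite{wang}). We know of no earlier
method with a cost proved to be polylogarithmic in $1/\varepsilon$, even for
$d=3$, $m=1$ and $M$-matrix reflection.

The difficulty lies at the corners of the orthant, where the stationary density
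has singularities of unknown order and the Skorokhod problem may have several
solutions. After some preliminaries in Section~\ref{s:prelim}, we prove in
Section~\ref{s:onephase} that blurring the boundary over a distance $\eta$
changes the law of an SRBM by at most a power of $\eta$. This is a quantitative
form of the theorems of Taylor and Williams~\cite{tw} and
Williams~\cite{williams}. We deduce in Section~\ref{s:balance} that non-negative
measures which nearly solve the balance equations are close to the stationary
ones. In Section~\ref{s:erlang} we show that Erlang mixtures approximate the
stationary measures exponentially well. The pieces are assembled in
Section~\ref{s:main}. Section~\ref{s:observations} contains a criterion for our
stability assumption, and Section~\ref{s:conclusion} a discussion of what
remains open.

\paragraph{Notation}
For $x\in\RR^d$, $|x|$ is the maximum norm and $x^+$ is the componentwise
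positive part. The unit vectors are $e_1,\ldots,e_d$, and $\vone$ is a column of
ones. We write $\|\cdot\|$ for the supremum norm of a function and the total
variation norm of a measure, and $\|\sigma\|_{\BL}$ for the supremum of
$\sigma(f)$ over the 1-Lipschitz functions with $\|f\|\le1$. Spaces of paths
carry the uniform metric. H\"older norms include the supremum norm. The timer
$\Delta_h$ is exponentially distributed with mean $h$ and independent of
everything else, and $\Delta=\Delta_1$. The letters $C$ and $c$ denote positive
constants, respectively large and small, which depend only on the model and may
change from line to line.

\section{Preliminaries}
\label{s:prelim}

A square matrix is {\em completely-$\mathcal S$} if each of its principal
submatrices $R'$ admits a vector $v>0$ with $R'v>0$. The class is closed under
transposition, and an SRBM exists only if its reflection matrix belongs to it
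(Reiman and Williams~\cite{rw}).

\begin{ass}
\label{a:data}
For each $j$ in $\MM$, the matrix $\Sigma_j$ is positive definite and the matrix
$R_j$ is completely-$\mathcal S$.
\end{ass}

Fix one phase, and denote its parameters by $(\mu,\Sigma,R)$.

\begin{defn}
Let $\eta\ge0$. An $\eta$-solution from $x$ is a continuous adapted process
$(X,Z,L)$ on some filtered probability space such that $X$ is a Brownian motion
for the filtration, with $X(0)=0$, drift $\mu$ and covariance $\Sigma$,
\[
Z=x+X+RL,\qquad Z_i\ge-\eta\quad\mbox{for }1\le i\le d,
\]
and $L_i$ starts from $0$, is non-decreasing, and increases only when
$Z_i\le\eta$.
\end{defn}

An SRBM is a 0-solution, and so it is an $\eta$-solution for every $\eta$. We
use two known results.
\begin{itemize}
\item From every $x\in S$ there is an SRBM, and the law of $(Z,L)$ is unique.
The process $Z$ is strong Markov, and its semigroup preserves bounded continuous
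functions (Taylor and Williams~\cite{tw}).
\item On every interval of time, the oscillation of $(Z,L)$ for an
$\eta$-solution is at most $C(\osc\,X+\eta)$. This is the oscillation inequality
of Williams~\cite[Theorem 5.1]{williams}, applied to $Z+\eta\vone$.
\end{itemize}
It follows that, for $\eta^2\le h\le1$, and for $\tau=h$ or $\tau=\Delta_h$,
\begin{equation}
\label{e:osc}
\P[\osc_{[0,\tau]}(X,Z,L)>a\sqrt h]\le Ce^{-ca},\qquad a\ge0.
\end{equation}
Given the past at a stopping time, the future of an $\eta$-solution is again an
$\eta$-solution. An $\eta$-solution defined only up to a stopping time $\zeta$
may be {\em continued}, by adding to $Z(\zeta)$ the increments of an SRBM
started from $Z(\zeta)^+$.

We say that two laws are {\em $\delta$-close} if they have a coupling in which
the distance exceeds $\delta$ with probability at most $\delta$. Laws that are
$\delta$-close are at $\BL$-distance at most $3\delta$, and laws at
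$\BL$-distance $\delta$ are $C\sqrt\delta$-close
(Dudley~\cite[Section 11.6]{dudley}).

The process (\ref{e:Z}, \ref{e:hazard}) is constructed piece by piece. In phase
$j$ one runs the SRBM with parameters $(\mu_j,\Sigma_j,R_j)$ until, for some
$k\ne j$, the function $\sum_i(Q_i)_{jk}L_i$ exceeds its own independent unit
exponential threshold. One then restarts in phase $k$. We verify in
Section~\ref{s:balance} that there is no explosion. Let $U(z,\cdot)$ be the law
of $(Z(\Delta),\varphi(\Delta))$ when the initial state is $z=(x,j)$.

\begin{ass}
\label{a:stable}
The process is exponentially stable: it has a stationary distribution $\nu_0$
with $\int e^{c|x|}\ud\nu_0<\infty$, and
$\|U^N(z,\cdot)-\nu_0\|\le Ce^{C|x|-cN}$ for all $z=(x,j)$ and $N\ge1$.
\end{ass}

We show in Section~\ref{s:observations} that the usual drift conditions imply
this assumption. Define
\begin{align*}
\cA_0f(x,j)&=\tfrac12\tr(\Sigma_j\nabla^2f(x,j))+\mu_j\cdot\nabla f(x,j)
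+\textstyle\sum_k(Q_0)_{jk}f(x,k),\\
\cA_if(x,j)&=R_je_i\cdot\nabla f(x,j)+\textstyle\sum_k(Q_i)_{jk}f(x,k),
\qquad1\le i\le d.
\end{align*}
It\^o's formula gives the balance equations, also known as the basic adjoint
relationship:
\begin{equation}
\label{e:bar}
\sum_{i=0}^d\nu_i(\cA_if)=0\qquad\mbox{for all }f\in C_b^2.
\end{equation}

\section{Brownian motion with a blurred boundary}
\label{s:onephase}

In this section there is only one phase, $\eta\le1$, and no stability is
assumed. All constants are uniform over $\eta$, over the $\eta$-solutions, and
over their starting points. The first lemma is a quantitative version of the
boundary property of Reiman and Williams~\cite{rw}, and we follow their
descending induction.

\begin{lem}
\label{t:edge}
For $a>0$ with $a\ge\eta$, for $1\le i\le d$, and for $0\le l\le d$ with
$l\ne i$,
\[
\E\int_0^1\ind\{Z_i\le a\}\ud L_l\le Ca^c.
\]
\end{lem}

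\begin{proof}
We may assume that $a\le1$. For $l=0$, apply It\^o's formula to $f(Z_i)$, where
$f$ is smooth and convex, $|f'|\le2$, and $f''\ge1/a$ on $[-a,a]$. By
(\ref{e:osc}), this gives the bound $Ca$.

For $l\ge1$, consider a set $K\subset\{1,\ldots,d\}$ with $k\ge2$ elements, and
let $y_K=Z_K+2a\vone$, so that $y_K\ge a\vone$. Choose $w>0$ with
$w^{\top}R_{KK}>0$. On the positive orthant of $\RR^K$, define
$\varrho(y)=(y^{\top}\Sigma_{KK}^{-1}y)^{1/2}$ and
\[
F(y)=(w\cdot y)^{1-\beta}+b\beta\varrho(y)^{1-\beta},\qquad0<\beta\le1/2.
\]
The functions $w\cdot y$, $\varrho(y)$ and $|y|$ are comparable, and
\[
\tr(\Sigma_{KK}\nabla^2F)=\beta(1-\beta)
\big(b(k-1-\beta)\varrho^{-1-\beta}-w^{\top}\Sigma_{KK}w\,(w\cdot y)^{-1-\beta}\big).
\]
We first take $b$ large, independently of $\beta$, so that this is at least
$c\beta|y|^{-1-\beta}$. We then take $\beta$ small, the same for all $K$, so
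that the derivative of $F$ along each column of $R_{KK}$ is at least
$c|y|^{-\beta}$. Since $|\nabla F|\le C|y|^{-\beta}$, the coefficient of
$\mathrm dt$ in It\^o's formula for $F(y_K)$ is bounded below. Since $F$ is
H\"older continuous, the increment of $F(y_K)$ over $[0,1]$ has a bounded
expectation. Hence $I_K=\sum_{l\in K}\E\int_0^1|y_K|^{-\beta}\ud L_l$ satisfies
\[
I_K\le C+C\sum_{l\notin K}\E\int_0^1|y_K|^{-\beta}\ud L_l
\le C+C\sum_{l\notin K}I_{K\cup\{l\}},
\]
where $l$ ranges in $\{1,\ldots,d\}$. The last inequality holds because
$|y_{K\cup\{l\}}|\le3|y_K|$ whenever $L_l$ increases. By descending induction,
$I_K\le C$ for all $K$. We conclude by taking $K=\{i,l\}$, as $|y_K|\le3a$ when
$Z_i\le a$ and $L_l$ increases.
\end{proof}

By conditioning at integer times, the lemma extends to any fixed horizon and to
integrals discounted by $e^{-t}$.

\begin{lem}
\label{t:smooth}
If $p$ and $p'$ are the laws of $Z(\Delta)$ for two $\eta$-solutions, then
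$\|p-p'\|\le C(\|p-p'\|_{\BL}+\eta)^c$.
\end{lem}

\begin{proof}
Let $h=\|p-p'\|_{\BL}+\eta$, which we may assume to be in $(0,1]$. Let
$a=h^{1/3}$, and let $g$ be the Gaussian law of $X(h)$. The laws of $\Delta$ and
$\Delta+h$ are within $2h$ in total variation. There is no pushing during
$[\Delta,\Delta+h]$ unless $\min_iZ_i(\Delta)\le2a$ or $X$ moves by $a$, and
these events have probability at most $Ch^c$ by Lemma~\ref{t:edge}. Thus
$\|p-p*g\|\le Ch^c$, and similarly for $p'$. Finally,
$\|(p-p')*g\|\le Ch^{-1/2}\|p-p'\|_{\BL}\le C\sqrt h$.
\end{proof}

We assume in the next four lemmas that $\mu=0$, so that Brownian scaling is
available, and we write $U_h(x,\cdot)$ for the law at time $\Delta_h$ of the
SRBM from $x$. We prove the following two statements together, for all $\Sigma$
and $R$, by induction on the dimension.
\begin{itemize}
\item[$(A_d)$] For an $\eta$-solution from $x$, the law of $Z(\Delta)$ is within
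$C\eta^c$ of $U_1(x^+,\cdot)$ in total variation.
\item[$(B_d)$] Consider two $\eta$-solutions whose starting points are within
$\eta$ of each other. Suppose that, in both, $X$ consists of the first $d$
coordinates of a driftless Brownian motion $X^*$ for the filtration, with a
given dimension and covariance. Then the two laws of $(X^*,Z,L)$ on $[0,t]$,
$t\ge1$, are at $\BL$-distance at most $C\sqrt t\,\eta^c$.
\end{itemize}
Statement $(B_0)$ is trivial. In both statements it suffices to consider small
$\eta>0$.

\begin{lem}
\label{t:paths}
$(A_d)$ implies $(B_d)$.
\end{lem}

\begin{proof}
By scaling, we may take $t=1$. After translating one solution and doubling
$\eta$, we may assume that both start from the same point. We observe a solution
at the epochs $T_0=0<T_1<\cdots$ of an independent Poisson process with rate
$1/h$, where $h=\eta^b$ and $b>0$ is small. Let $a=h^{1/3}$,
$N=\lceil1/h\rceil$, $Z^k=Z(T_k)$, and
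\[
D^k=(X^*(T_{k+1})-X^*(T_k))\,\ind\{\textstyle\min_iZ^k_i>2a\}.
\]

Given the past, with $Z^k=x$, the law of $(Z^{k+1},D^k)$ is close in total
variation to a law that depends only on $x$. If $\min_ix_i\le2a$, it is within
$C(\eta/\sqrt h)^c$ of $U_h(x^+,\cdot)\otimes\delta_0$, by $(A_d)$ and scaling.
Otherwise, it is within $Ce^{-ca/\sqrt h}$ of the law of
$(x+X(\Delta_h),X^*(\Delta_h))$. If $b$ is small enough, the sum of $N$ such
errors is at most $C\eta^c$. Hence the sequences $(Z^{k+1},D^k)_{k<N}$ of the
two solutions have laws within $C\eta^c$ in total variation.

It remains to reconstruct the path from this sequence. Call a random error {\em
negligible} if it is at most $Ch^c$ outside an event of probability $Ch^c$.
First, $X^*(T_k)-\sum_{l<k}D^l$ is a martingale in $k$. Its variance at $k=N$ is
at most
\[
Ch\sum_{l<N}\P[\textstyle\min_iZ^l_i\le2a]\le C(h+a^c+\P[T_N>3])\le Ch^c
\]
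by Lemma~\ref{t:edge}, so that its maximum is negligible.

Next, choose a smooth $f$ with $f'=1$ on $(-\infty,a]$, $f'=0$ on $[2a,\infty)$,
$0\le f'\le1$ and $|f''|\le C/a$. By It\^o's formula,
\begin{align*}
R_{ii}L_i(s)+\frac{\Sigma_{ii}}2\int_0^sf''(Z_i)\ud u
={}&f(Z_i(s))-f(Z_i(0))-\int_0^sf'(Z_i)\ud X_i\\
&-\sum_{1\le l\le d,\ l\ne i}R_{il}\int_0^sf'(Z_i)\ud L_l.
\end{align*}
The increment of $f$ is at most $3a$, and so the maximum over $[0,3]$ of the
right-hand side is negligible, by Lemma~\ref{t:edge}. Furthermore,
$h\sum_{0<T_l\le s}f''(Z^l_i)-\int_0^sf''(Z_i)\ud u$ is a martingale with
variance at most $Csh/a^2=Csh^{1/3}$. As $R_{ii}>0$, we find that $L_i(T_k)$
equals
\[
-\frac{h\Sigma_{ii}}{2R_{ii}}\sum_{l=1}^kf''(Z_i^l)
\]
up to a negligible error, uniformly in $k\le N$.

Finally, $\max_{k\le N}|T_k-kh|\le h^{1/4}$ outside an event of probability
$C\sqrt h$. By (\ref{e:osc}), the largest oscillation of $(X^*,Z,L)$ over
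subintervals of $[0,3]$ of length $2h^{1/4}$ is negligible. If we place the
reconstructed values at the times $kh$ and interpolate linearly, we thus recover
the path on $[0,1]$ up to a negligible error.
\end{proof}

Away from the origin, one of the constraints plays no role and the dimension is
in effect $d-1$.

\begin{lem}
\label{t:outer}
Assume $(B_{d-1})$, and let $\eta^2\le h$. For an $\eta$-solution from $x$ with
$\max_ix_i\ge\rho$, the law of $Z(\Delta_h)$ is within
$C(\eta/\sqrt h)^c+Ce^{-c\rho/\sqrt h}$ of $U_h(x^+,\cdot)$ in total variation.
\end{lem}

\begin{proof}
We may take $h=1$ and $x_d\ge\rho\ge2$. Let $\zeta$ be the first time when
$Z_d=1$. By (\ref{e:osc}), $\P[\zeta\le\Delta]\le Ce^{-c\rho}$. Until $\zeta$ we
have $L_d=0$, the first $d-1$ coordinates form an $\eta$-solution in dimension
$d-1$, and $Z_d=x_d+X_d+\sum_{l=1}^{d-1}R_{dl}L_l$. We continue this
lower-dimensional solution after $\zeta$, together with the extra Brownian
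coordinate $X_d$, and we do the same for the SRBM from $x^+$. By $(B_{d-1})$
with $X^*=X$, the two laws of $Z(\Delta)$ are at $\BL$-distance at most
$C\eta^c+Ce^{-c\rho}$. Lemma~\ref{t:smooth} completes the proof.
\end{proof}

We now examine the SRBM near the origin. Choose $w>0$ with $w^{\top}R>0$ and
define $\psi(x)=w\cdot x$. For every $\eta$-solution, $\psi(Z)$ is the sum of a
driftless Brownian motion and a non-decreasing process. Let $\tau_r$ be the
first time when $\psi(Z)=r$. The use of the Krein--Rutman theorem below goes
back to Kwon and Williams~\cite{kw} and to~\cite{tw}. What we need from it is
the gap between the two exponents in the next lemma: the error made during one
visit near the origin will be of order $r^{\alpha+2\delta}$, and the number of
visits of order at most $r^{-\alpha-\delta}$.

\begin{lem}
\label{t:vertex}
There exist $\alpha\in[0,1]$, $\delta\in(0,1/2]$ and an integer $k_0\ge1$ such
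that the SRBM has the following properties.
\begin{itemize}
\item[(a)] If $\|g\|\le1$, then $|U_1g(x)-U_1g(0)|\le C\psi(x)^{\alpha+2\delta}$
for all $x\in S$.
\item[(b)] If $r=2^{-n}$, $n\ge1$, and $\psi(x)\ge r$, then
$\P_x[\tau_{2^{-k_0}r}>\Delta]\ge cr^{\alpha+\delta}$.
\end{itemize}
\end{lem}

\begin{proof}
Since $\psi(Z(t))^2-w^{\top}\Sigma w\,t$ is a submartingale, we have
$\E_x\tau_s\le Cs^2$ for $\psi(x)\le s$. On the compact set
$B=\{x\in S:\psi(x)=1\}$, define
\[
\Pi f(x)=\E_x[f(Z(\tau_2)/2);\ \tau_2<\tau_0],
\]
and define $\Pi_k$, $k\ge1$, in the same way with $\tau_{2^{-k}}$ in place of
$\tau_0$.

The expectation above defines a function $H$ on all of $S$. By the Markov
property, $|H(x)-U_hH(x)|\le2\|f\|\P_x[\tau_{1/2}\wedge\tau_2\le\Delta_h]$ on
$B$, and this probability tends to $0$ with $h$, uniformly on $B$. The map
$x\mapsto U_h(x,\cdot)$ is weakly continuous, hence continuous in total
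variation by Lemma~\ref{t:smooth} and scaling. Therefore
$\{\Pi f:\|f\|\le1\}$ is equicontinuous and $\Pi$ is a compact operator on
$C(B)$. The same holds for $\Pi_k$.

By Lemma~\ref{t:edge}, the SRBM spends no time on the boundary, and so it visits
the interior of $S$ before $\tau_{1/2}\wedge\tau_2$. From there it may reach any
open part of $2B$ without touching the boundary. Hence $\Pi f>0$ on $B$ for
every non-zero continuous $f\ge0$.

By the Krein--Rutman theorem for compact, strongly positive operators, the
spectral radius of $\Pi$ is a simple eigenvalue $2^{-\alpha}$, with a continuous
eigenfunction $v>0$ and an eigenmeasure $p$ of mass one, and the rest of the
spectrum lies in a smaller disc. As $\psi(Z)$ is a submartingale,
$1/2\le\Pi1\le1$, so that $0\le\alpha\le1$. Thus, for some $\delta\in(0,1/2]$,
\begin{equation}
\label{e:gap}
\Pi^n1\ge c2^{-n\alpha},\qquad
\|\Pi^nf\|\le C2^{-n(\alpha+3\delta)}\|f\|\quad\mbox{if }p(f)=0.
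\end{equation}

(a) Let $f\in C(B)$ with $p(f)=0$, and let $F(x)=\E_xf(Z(\tau_1))$. By scaling
and the strong Markov property,
\[
F(x)-F(0)=\Pi^nf(2^nx)-F(0)\,\Pi^n1(2^nx)\qquad\mbox{if }\psi(x)=2^{-n}.
\]
The left-hand side has mean zero under the law of $Z(\tau_{2^{-n}})$ started
from the origin. By (\ref{e:gap}), $|F(0)|\le C2^{-3n\delta}\|f\|$ for all $n$,
and so $F(0)=0$. Consequently $|F|\le C2^{-n(\alpha+3\delta)}\|f\|$ on
$\{\psi=2^{-n}\}$, and then on $\{\psi\le2^{-n}\}$. After scaling and
subtracting a constant, we have for every continuous $f$ on $sB$
\[
|\E_xf(Z(\tau_s))-\E_0f(Z(\tau_s))|\le C(r/s)^{\alpha+3\delta}\osc\,f,
\qquad\psi(x)\le r\le s.
\]
The function $u=U_1g$ is continuous, and
$|u(x)-\E_xu(Z(\tau_s))|\le2\E_x\tau_s\le Cs^2$ for $\psi(x)\le s$. Its
oscillation $\Omega(r)$ over $\{\psi\le r\}$ therefore satisfies
$\Omega(r)\le C(r/s)^{\alpha+3\delta}\Omega(s)+Cs^2$. For a sufficiently small
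fixed $\theta$, this gives
\[
\Omega(\theta s)\le\tfrac12\theta^{\alpha+2\delta}\Omega(s)+Cs^2.
\]
Since $\Omega\le2$ and $\alpha+2\delta\le2$, iteration from $s=1$ proves (a).

(b) By continuity of the paths, $\Pi_kv$ increases to $\Pi v=2^{-\alpha}v$. By
Dini's theorem, $\Pi_{k_0}v\ge2^{-\alpha-\delta}v$ for some $k_0$. If
$\psi(x)=r$, then
\[
\P_x[\tau_1<\tau_{2^{-k_0}r}]\ge\Pi_{k_0}^n1(2^nx)\ge cr^{\alpha+\delta}.
\]
From any point of $B$, the event $\tau_{1/2}>1$ has probability at least $c$,
and this proves (b) when $\psi(x)=r$. If $\psi(x)>r$, the process must cross the
level $r$ before it reaches $2^{-k_0}r$, and the same bound holds.
\end{proof}

\begin{lem}
\label{t:induction}
$(B_{d-1})$ implies $(A_d)$.
\end{lem}

\begin{proof}
Let $r$ be a power of $2$ with $\eta^b\le r<2\eta^b$, and let
$\rho=2^{-k_0}r$ and $h=r^3$. Denote by $\epsilon$ the bound given by
Lemma~\ref{t:outer} for starting points with $\psi(x)>\rho$, which have a
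coordinate at least $c\rho$. We fix $b>0$ so small that $\eta^2\le h$ and
$\epsilon/h\le r^3$ for all small $\eta$.

Let $Z^k=Z(T_k)$, where the $T_k$ are again Poisson epochs with rate $1/h$, and
let $N$ be independent with $\P[N>k]=(1-h)^k$. Then $T_N$ is distributed as
$\Delta$. Take $g$ on $\RR^d$ with $\|g\|\le1$ and set $u(x)=U_1g(x^+)$. We have
$u=U_h(hg+(1-h)u)$ on $S$, and, by telescoping,
\begin{equation}
\label{e:telescope}
\E g(Z(\Delta))-u(x)=\E\sum_{k\ge0}(1-h)^k
\big(hg(Z^{k+1})+(1-h)u(Z^{k+1})-u(Z^k)\big).
\end{equation}
A {\em visit} begins at an index $k$ with $\psi(Z^k)\le\rho$ and ends at the
first $k'>k$ with $\psi(Z^{k'})\ge r$. It consists of the steps
$k,\ldots,k'-1$, and the next visit begins at the next entrance in
$\{\psi\le\rho\}$. By Lemma~\ref{t:outer}, the steps outside the visits
contribute at most $\epsilon/h$ to (\ref{e:telescope}).

The steps of one visit contribute at most
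$(1-h)^k(|u(Z^{k'})-u(Z^k)|+2h(k'-k))$ in absolute value. We condition on the
past at $k$. Always $\psi(Z)\ge-C\eta\ge-r$, and in $r^2/h$ steps the Brownian
part of $\psi(Z)$ gains $2r$ with probability at least $c$. Thus
$h\E[k'-k]\le Cr^2$. The squared overshoot above $r$ is at most the sum of the
squared increments of $\psi(Z^l)$ during the visit, so that
$\E\psi(Z^{k'})^2\le2r^2+Ch\E[k'-k]\le Cr^2$ by (\ref{e:osc}). By
Lemma~\ref{t:vertex}(a) and Jensen's inequality, the conditional expectation of
the contribution is at most $C(1-h)^kr^{\alpha+2\delta}$.

The expected sum of $(1-h)^k$ over the beginnings of visits is the expected
number of visits that begin before $N$. Suppose that a visit ends at $k'<N$. By
Lemma~\ref{t:outer}, the subsequent values $Z^l$ may be made equal to those of a
Markov chain with kernel $U_h$, started from $(Z^{k'})^+$, until $N$ or until
the next visit, except with probability $\epsilon/h$. By
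Lemma~\ref{t:vertex}(b), no further visit begins before $N$ with probability at
least $cr^{\alpha+\delta}-r^3$. The expected number of visits is therefore at
most $Cr^{-\alpha-\delta}$.

Altogether, (\ref{e:telescope}) is at most $r^3+Cr^\delta\le C\eta^c$ in
absolute value.
\end{proof}

\begin{thm}
\label{t:invariance}
Let $\mu$ be arbitrary, $\Sigma$ positive definite and $R$
completely-$\mathcal S$. For $t\ge1$, the laws of $(X,Z,L)$ on $[0,t]$ for an
$\eta$-solution from $x$ and for the SRBM from $x^+$ are
$Ce^{Ct}\eta^c$-close.
\end{thm}

\begin{proof}
Lemmas~\ref{t:paths} and~\ref{t:induction} show that $(A_d)$ and $(B_d)$ hold
for every $d$. By Girsanov's theorem, each of the two laws has the density
$\exp(\mu^{\top}\Sigma^{-1}X(t)-t\mu^{\top}\Sigma^{-1}\mu/2)$ with respect to
the law of a driftless $\eta$-solution. These driftless laws are
$\delta$-close with $\delta=Ct\eta^c$, and we may assume that $\delta\le1$.
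Where the coupled paths are within $\delta$, the ratio of the two densities is
$1+O(\delta)$. By the Cauchy--Schwarz inequality, the remaining event has weight
at most $e^{Ct}\sqrt\delta$. The $\BL$-distance is thus at most
$Ce^{Ct}\sqrt\delta$.
\end{proof}

\section{Stability of the balance equations}
\label{s:balance}

We return to $m$ phases. Suppose that for each $j$ and each
$x\in[-\eta,\infty)^d$ we are given, in a measurable way, an $\eta$-solution
from $x$ with parameters $(\mu_j,\Sigma_j,R_j)$. If we piece these together by
the rule (\ref{e:hazard}), we obtain what we call an {\em $\eta$-process}. For
$0\le i\le d$, define
\[
U_i^\eta f(z)=\E_z\int_0^\infty e^{-t}f(Z,\varphi)\ud L_i,\qquad
M_i^\eta f(x,j)=\E\int_0^\infty e^{-t-\Lambda(t)}f(Z,j)\ud L_i.
\]
The first expectation is for the $\eta$-process. The second is for the
$\eta$-solution from $x$ in phase $j$, with
$\Lambda=\sum_{l=0}^d|(Q_l)_{jj}|L_l$. We omit the superscript for the process
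(\ref{e:Z}), so that $U_0=U$.

Let $Q_l^\circ$ be the off-diagonal part of $Q_l$, acting on the phase. The
discounted law of the state at the first change of phase is the kernel
$H^\eta=\sum_lM_l^\eta Q_l^\circ$. By (\ref{e:osc}), $M_i^\eta1\le C$ and
$H^\eta1=1-M_0^\eta1\le1-c$, uniformly in $\eta\le1$. Hence the number of phase
changes in $[0,1]$ has a geometric tail, uniformly in the initial state, and
\begin{equation}
\label{e:renewal}
U_i^\eta=M_i^\eta+H^\eta U_i^\eta,\qquad
\|U_i^\eta f\|\le C\|M_i^\eta f\|\le C\|f\|.
\end{equation}
By stationarity, $\nu_i=\nu_0U_i$. In particular $\nu_i$ is finite, and
Lemma~\ref{t:edge} gives
\begin{equation}
\label{e:edge}
\nu_l(\{x_i\le a\})\le Ca^c\qquad\mbox{for }l\ne i.
\end{equation}

\begin{lem}
\label{t:holder}
For bounded measurable $f$, we have
$|U_if(x,j)-U_if(x',j)|\le C\|f\|\,|x-x'|^c$.
\end{lem}

\begin{proof}
By (\ref{e:renewal}), it is enough to prove this for the operators $M_l$. Let
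$h=|x-x'|\le1$ and $\|f\|\le1$. By the Markov property and (\ref{e:osc}),
$M_lf(x,j)$ is within $C\sqrt h$ of $\E_xM_lf(Z(\Delta_h),j)$, where $Z$ is the
SRBM of phase $j$. By Girsanov's theorem, removing the drift changes the law of
$Z(\Delta_h)$ by at most $C\sqrt h$ in total variation. Without drift, the laws
from $x$ and from $x'$ are within $C(|x-x'|/\sqrt h)^c$ in total variation, by
$(B_d)$, Lemma~\ref{t:smooth} and scaling.
\end{proof}

From now on, functions on $S\times\MM$ are extended to $\RR^d\times\MM$ by
$f(x,j)=f(x^+,j)$.

\begin{lem}
\label{t:compare}
If $f$ has H\"older norm at most $1$ for an exponent $\theta\in(0,1]$, then
$\|U_i^\eta f-U_if\|\le C\eta^c$, where the constants may depend on $\theta$.
\end{lem}

\begin{proof}
We first prove the same bound for $M_i^\eta f-M_if$. Let $t=b\log(1/\eta)$, with
$b$ so small that the two laws in Theorem~\ref{t:invariance} are $\delta$-close
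with $\delta=C\eta^c\ge\eta$. Truncating the integrals at $t$ costs $Ce^{-t}$.
Replacing them by Riemann--Stieltjes sums with mesh $h=\delta^{\theta/2}$ costs
$C(t/h)h^{(1+\theta)/2}=Cth^{(\theta-1)/2}$ if each step is bounded separately,
and we need to do better. By (\ref{e:osc}) and a union bound, the largest
oscillation of the integrand over one step has $L^2$-norm at most
$C(\sqrt h\log(t/h))^\theta$, while $L_i(t)$ has $L^2$-norm at most $Ct$. The
cost is therefore at most $Ct(\sqrt h\log(t/h))^\theta$. Under the coupling, the
expectations of the two sums differ by at most
$Ct\delta^\theta/h+Ct\sqrt\delta$. The truncation error and these last two
bounds are all at most $C\eta^c$.

Now let $u=U_if$ and $u^\eta=U_i^\eta f$. By (\ref{e:renewal}),
\[
u^\eta-u=(M_i^\eta f-M_if)+(H^\eta u-Hu)+H^\eta(u^\eta-u).
\]
The first two terms are at most $C\eta^c$, because $u$ is H\"older continuous by
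Lemma~\ref{t:holder}, and the third is at most $(1-c)\|u^\eta-u\|$.
\end{proof}

The next proof turns an approximate solution of (\ref{e:bar}) into an
$\eta$-process. Reading the coefficients of a diffusion from ratios of smoothed
measures is a familiar device for Fokker--Planck equations, see
Figalli~\cite{figalli}. It is here that non-negativity is essential.

\begin{thm}
\label{t:stability}
Let Assumptions~\ref{a:data} and~\ref{a:stable} hold, and let $b\ge1$ and
$0<\varepsilon\le1$. Let $\sigma_0,\ldots,\sigma_d$ be finite non-negative
measures on $[0,b]^d\times\MM$, where $\sigma_0$ has mass one and $\sigma_i$ is
carried by $\{x_i=0\}$ for $i\ge1$. If
\begin{equation}
\label{e:residual}
\Big|\sum_{i=0}^d\sigma_i(\cA_if)\Big|\le\varepsilon\|f\|_{C^{3d}}
\end{equation}
for all smooth $f$ with compact support in $\RR^d\times\MM$, then
$\|\sigma_i-\nu_i\|_{\BL}\le Cb\,\varepsilon^c$ for $0\le i\le d$.
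\end{thm}

\begin{proof}
Let $\eta=\varepsilon^{1/(6d)}$ and $O=(-\eta,\infty)^d$. Let $q_i$ be the
convolution of $\sigma_i$ with a standard mollifier supported in
$[-\eta/2,\eta/2]^d$. We identify $q_i$ with its smooth density. The operators
$\cA_i$ commute with convolution, so that
\begin{equation}
\label{e:mollified}
\Big|\sum_iq_i(\cA_if)\Big|\le C\varepsilon\eta^{-3d}\|f\|
=C\sqrt\varepsilon\,\|f\|
\end{equation}
for $f\in C^2$ with compact support. We add to $q_0$ a non-negative smooth
function with compact support in $O\times\MM$, positive on the supports of
$q_1,\ldots,q_d$. We take this function so small, together with its first two
derivatives, that its mass is at most $\varepsilon$ and that (\ref{e:mollified})
still holds.

The functions $\ell_i=q_i/q_0$, $i\ge1$, extended by zero, are smooth,
non-negative and compactly supported, and $\ell_i$ vanishes where $x_i>\eta/2$.
Set $\ell_0=1$. In phase $j$, the diffusion
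\[
\mathrm dZ=\mathrm dX+R_j\ud L,\qquad\mathrm dL_i=\ell_i(Z,j)\ud t,
\]
is an $\eta$-solution until it leaves $O$, and we continue it afterwards as in
Section~\ref{s:prelim}. Until it leaves $O$, the resulting $\eta$-process is a
switching diffusion with generator $\cG=\sum_{i=0}^d\ell_i\cA_i$.

Let $f$ have H\"older norm at most $1$ for a fixed exponent, and let
$u=U_i^\eta f$. By (\ref{e:renewal}), $\|u\|\le C$, however large the functions
$\ell_l$ may be. By the strong Markov property at the exit from small balls and
by interior elliptic regularity, applied one phase at a time, $u$ is $C^2$ in
$O$ and satisfies $u-\cG u=\ell_if$ there. We apply (\ref{e:mollified}) to $u$,
multiplied by a cut-off function equal to one near the support of $q_0$, and
obtain
\[
|q_i(f)-q_0(u)|=|q_0(\cG u)|\le C\sqrt\varepsilon.
\]
With $f=1$, this shows that $\|\sigma_i\|\le C$. Lemmas~\ref{t:holder}
and~\ref{t:compare} now allow us to replace $u$ by $U_if$ and to remove the
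mollifier:
\begin{equation}
\label{e:onestep}
|\sigma_i(f)-\sigma_0(U_if)|\le C\varepsilon^c.
\end{equation}

By Lemma~\ref{t:holder}, the functions $f,Uf,U^2f,\ldots$ have H\"older norm at
most $C$ for a common exponent. We apply (\ref{e:onestep}) with $i=0$ to the
first $N$ of them, and find by Assumption~\ref{a:stable} that
\[
|\sigma_0(f)-\nu_0(f)|\le CN\varepsilon^c+Ce^{Cb-cN}.
\]
If $N$ is a large multiple of $b+\log(1/\varepsilon)$, this is at most
$Cb\varepsilon^c$, and the case $i=0$ is proved. For $i\ge1$, we apply this
bound to $U_if$ and use (\ref{e:onestep}) and $\nu_i=\nu_0U_i$.
\end{proof}

\section{Erlang mixtures}
\label{s:erlang}

Let $\EE_n$ be the set of the $n^4$ Erlang distributions with shape in
$\{1,\ldots,n^3\}$ and rate in $\{2,4,\ldots,2^n\}$. For $0\le l\le d$, let
$\CC_{n,l}$ be the convex cone generated by the measures
$p_1\otimes\cdots\otimes p_d\otimes\delta_j$ on $S\times\MM$, where
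$p_i\in\EE_n$ for $i\ne l$, and $p_l=\delta_0$ if $l\ge1$. The geometric
progression of rates plays the part of the geometric meshes of Babu\v ska and
Guo~\cite{bg}.

Our argument rests on the following observation. A coordinate which is now at
distance $y$ from its face has, with high probability, moved freely during the
last $y^2/n^2$ units of time. It therefore contains an independent Gaussian
term, whatever the other coordinates have been doing. Locally, then, the
stationary measures are nearly mixtures of products of Gaussian laws, and we
begin by approximating one localized Gaussian.

Let $g_s$ be the centred Gaussian density with variance $s$, and define
\[
\chi(u)=u\,g_{1/n^2}(u-1)\,\ind\{u>0\}.
\]
We fix $\kappa>0$ such that all the matrices $\Sigma_j-\kappa I$ are positive
definite.

\begin{lem}
\label{t:gauss}
For $n$ large enough, for all $y\in[e^{-n},n]$ and all $z\in\RR$, the function
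$x\mapsto\chi(x/y)\,g_{\kappa y^2/n^2}(x-z)$ is within $e^{-n}$ in $L^1$ of a
non-negative combination of densities from $\EE_{6n}$.
\end{lem}

\begin{proof}
Choose $\lambda\in[n^3,2n^3)$ such that $\lambda/y$ is a power of $2$. This
power lies between $2$ and $2^{6n}$. By scaling, it is enough to treat the case
$y=1$ with Erlang densities of rate $\lambda$. For $x>0$, the function is then
$Ax\exp(-N(x-x_0)^2/2)$, where
\[
N=n^2\frac{1+\kappa}\kappa,\qquad x_0=\frac{\kappa+z}{\kappa+1},\qquad
A=\frac{n^2}{2\pi\sqrt\kappa}\exp\Big(-\frac{n^2(z-1)^2}{2(1+\kappa)}\Big).
\]
If $|z-1|>1$, its integral is less than $e^{-n}$ and we approximate it by zero.
Otherwise $0\le x_0\le2$, and it suffices to approximate $xF(x)$ within
$Ce^{-cn^2}$, where $F(x)=\exp(Nx_0x-Nx^2/2)$.

Let $B=\lambda+Nx_0$, which is at most $3\lambda/2$, and write
$\exp(Bx-Nx^2/2)=\sum_kc_kx^k$. Then
\[
F=\sum_{k\ge0}w_kp_k,\qquad
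p_k(x)=e^{-\lambda x}\frac{(\lambda x)^k}{k!},\qquad
w_k=\frac{k!\,c_k}{\lambda^k}.
\]
Differentiation gives $(k+1)c_{k+1}=Bc_k-Nc_{k-1}$, so that the ratios
$r_k=kc_k/c_{k-1}$ satisfy $r_1=B$ and $r_{k+1}=B-Nk/r_k$. By induction,
\[
B/2\le r_{k+1}\le B-Nk/B\qquad\mbox{for }k\le B^2/(4N),
\]
and this range includes all $k\le100\lambda$ when $n$ is large. For these $k$,
since $w_k=\prod_{i=1}^k(r_i/\lambda)$, we have
\begin{equation}
\label{e:weights}
0<w_k\le\exp\Big(\frac N\lambda\Big(2k-\frac{k(k-1)}{2B}\Big)\Big)
\le\exp\big(N(3u-u^2/3)\big),\qquad u=k/\lambda.
\end{equation}
Let $P=\sum_{k\le100\lambda}w_kp_k$. The function $xP(x)$ is a non-negative
combination of Erlang densities with shape at most $100\lambda+2\le(6n)^3$.

On $[0,13]$, Cauchy's estimate on the circle of radius $26$ gives
\[
|F-P|\le\sum_{k>100\lambda}|c_k|13^k\le2^{1-100\lambda}e^{26B+338N}
\le e^{-\lambda}.
\]
On $(13,\infty)$, the integral of $xF(x)$ is at most $Ce^{-N}$. For
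$k\le12\lambda$, we have $w_k\le e^{7N}$ by (\ref{e:weights}), and the integral
of $xp_k(x)$ over $(13,\infty)$ is at most $e^{-c\lambda}$ by Chernoff's bound.
For $12\lambda<k\le100\lambda$, we have $w_k\le e^{-12N}$, and that integral is
at most one. Since $N=o(\lambda)$, the total error is at most $Ce^{-cn^2}$.
\end{proof}

We fix $l\in\{0,\ldots,d\}$ and write $J=\{1,\ldots,d\}\setminus\{l\}$. If $J$
is empty, then $\nu_l$ belongs to $\CC_{n,l}$, and so we assume that it is not.

\begin{lem}
\label{t:release}
Let $y\in(0,n]^J$, $t_i=y_i^2/n^2$ and $t_*=\min_{i\in J}t_i$. Let $\mathcal N$
be the centred Gaussian law with independent coordinates of variance
$\kappa t_i$ for $i\in J$, any other coordinate being zero. There is a
non-negative measure $\sigma$ on $\RR^d\times\MM$, with mass at most
$Ct_*^{-1/2}$ and carried by $\{x_l=0\}$ if $l\ge1$, such that
\[
|\nu_l-\sigma*\mathcal N|\big(\{x_i\ge y_i/2\mbox{ for all }i\in J\}\big)
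\le Ct_*^{-1/2}e^{-cn}.
\]
\end{lem}

\begin{proof}
To {\em release} the coordinate $i$ is to freeze $L_i$ and to drop the
constraint $Z_i\ge0$. The unreleased coordinates and the phase then form a
process of type (\ref{e:Z}, \ref{e:hazard}) in a lower dimension. The released
coordinates still follow (\ref{e:Z}), but they influence nothing else.

For any fixed set of released coordinates, possibly empty, and any initial
state, we claim that
\begin{equation}
\label{e:oscmod}
\P[\osc_{[0,t]}(Z,L)>a\sqrt t]\le Ce^{-ca}\qquad\mbox{for }t\le1.
\end{equation}
Indeed, the oscillation is at most $C(N+1)(t+\osc_{[0,t]}W)$, where $N$ is the
number of phase changes in $[0,1]$. As $N$ is uniformly tight, the probability
is at most $1/2$ for some fixed $a_0$. The claim follows from the strong Markov
property at the successive times when $(Z,L)$ has moved by $2a_0\sqrt t$.

Let $(\widetilde Z,\widetilde L,\widetilde\varphi)$ start from $\nu_0$, with
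each coordinate $i\in J$ released at time $1-t_i$. By the choice of $\kappa$, we
may construct it so that the noise of each released coordinate contains a term
$\sqrt\kappa\,W_i'$, where the $W_i'$ are standard Brownian motions, independent
of each other and of everything else. From time $1$ onward,
\[
\widetilde Z(s)=Z'(s)+\sqrt\kappa\sum_{i\in J}\big(W_i'(1)-W_i'(1-t_i)\big)e_i,
\]
where the last term has law $\mathcal N$ and is independent of
$(Z',\widetilde L,\widetilde\varphi)$. Define
$\sigma(f)=t_*^{-1}\E\int_1^{1+t_*}f(Z',\widetilde\varphi)\ud\widetilde L_l$.
Its mass is at most $Ct_*^{-1/2}$ by (\ref{e:oscmod}), and
\[
(\sigma*\mathcal N)(f)=\frac1{t_*}\E\int_1^{1+t_*}
f(\widetilde Z,\widetilde\varphi)\ud\widetilde L_l,\qquad
\nu_l(f)=\frac1{t_*}\E_{\nu_0}\int_1^{1+t_*}f(Z,\varphi)\ud L_l.
\]

Until the first time $\zeta$ when a released coordinate is at zero, the modified
process solves the original equations. By uniqueness in law, we may couple the
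two processes so that they agree until $\zeta$. Suppose that $\|f\|\le1$ and
that $f$ vanishes outside the set in the statement. For either process, times
after $\zeta$ contribute to the integral only if some coordinate $i\in J$
oscillates by at least $y_i/2=n\sqrt{t_i}/2$ during $[1-t_i,1+t_*]$. This
interval consists of at most $d+1$ pieces of length at most $t_i$ on which the
released set is constant, so that the event has probability at most $Ce^{-cn}$
by (\ref{e:oscmod}). The increments of $L_l$ and $\widetilde L_l$ over
$[1,1+t_*]$ have $L^2$-norm at most $C\sqrt{t_*}$, and the Cauchy--Schwarz
inequality completes the proof.
\end{proof}

\begin{thm}
\label{t:erlang}
Under Assumptions~\ref{a:data} and~\ref{a:stable}, the total variation distance
from $\nu_l$ to $\CC_{n,l}$ is at most $Ce^{-cn}$, for $0\le l\le d$.
\end{thm}

\begin{proof}
The cones increase with $n$, and it suffices to bound the distance to
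$\CC_{6n,l}$ for large $n$. Let $a=e^{-bn}$, with $b\in(0,1)$ to be chosen. For
$y\in[a,n]^J$, define $\chi_y(x)=\prod_{i\in J}\chi(x_i/y_i)$.

We have $\chi_y\le Cn^d$ everywhere, and $\chi_y\le Cn^de^{-n^2/8}$ outside the
set in Lemma~\ref{t:release}. Since $t_*^{-1/2}\le n/a$, the measure
$\chi_y\nu_l$ is within $Cn^{d+1}a^{-1}e^{-cn}$ of $\chi_y(\sigma*\mathcal N)$.
The latter is a mixture, with respect to $\sigma$, of products of the functions
in Lemma~\ref{t:gauss}, and each factor has integral at most $Cn$. The distance
to a convex cone is subadditive and positively homogeneous. Hence the distance
from $\chi_y\nu_l$ to $\CC_{6n,l}$ is at most $Cn^{d+1}a^{-1}e^{-cn}$, with $c$
independent of $b$. We choose $b$ so small that this is exponentially small. The
same is then true of the distance from $\Xi\nu_l$ to $\CC_{6n,l}$, where
\[
\Xi(x)=\int_{[a,n]^J}\chi_y(x)\prod_{i\in J}\frac{\mathrm dy_i}{y_i}
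=\prod_{i\in J}\int_{x_i/n}^{x_i/a}g_{1/n^2}(u-1)\ud u,
\]
because the measure of integration has mass at most $Cn^d$.

Now $0\le\Xi\le1$, and $\Xi(x)\ge1-Ce^{-n^2/8}$ if $2a\le x_i\le n/2$ for all
$i\in J$. By (\ref{e:edge}), $\nu_l(\{x_i<2a\})\le Ca^c$. By the Cauchy--Schwarz
inequality, (\ref{e:oscmod}) and Assumption~\ref{a:stable},
\begin{equation}
\label{e:tail}
\nu_l(\{|x|>s\})\le C\,\P_{\nu_0}[\textstyle\max_{[0,1]}|Z|>s]^{1/2}\le Ce^{-cs}.
\end{equation}
Thus $\|\nu_l-\Xi\nu_l\|\le Ce^{-cn}$, and the proof is complete.
\end{proof}

\section{The stationary distribution}
\label{s:main}

For $\xi\in\RR^d$, define the matrices of order $m$
\[
\Psi_0(\xi)=Q_0+\diag\big(\ii\,\xi\cdot\mu_j-\tfrac12\xi^{\top}\Sigma_j\xi\big),
\qquad
\Psi_l(\xi)=Q_l+\diag(\ii\,\xi\cdot R_je_l),
\]
for $1\le l\le d$. For a family $\sigma=(\sigma_0,\ldots,\sigma_d)$ of finite
measures, let $\|\sigma\|=\sum_l\|\sigma_l\|$, and let $\widehat\sigma_l(\xi)$
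be the row vector with entries $\int e^{\ii\xi\cdot x}\sigma_l(\mathrm dx,j)$.
The {\em residual} of $\sigma$ is the seminorm $\mathcal R(\sigma)$ given by
\begin{equation}
\label{e:R}
\mathcal R(\sigma)^2=\frac1{(2\pi)^d}\int_{\RR^d}
\Big\|\sum_{l=0}^d\widehat\sigma_l(\xi)\Psi_l(\xi)\Big\|_2^2\,
\prod_{i=1}^d\frac{\mathrm d\xi_i}{(1+\xi_i^2)^3}.
\end{equation}
We have $\mathcal R(\sigma)\le C\|\sigma\|$, and (\ref{e:bar}) shows that
$\nu=(\nu_0,\ldots,\nu_d)$ has residual zero. The algorithm consists of one
convex quadratic program:
\begin{equation}
\label{e:qp}
\mbox{minimize }\mathcal R(\sigma)^2\quad\mbox{subject to}\quad
\sigma_l\in\CC_{n,l}\ \mbox{for all }l,\quad\|\sigma_0\|=1,\quad\|\sigma\|\le n.
\end{equation}
The unknowns are the non-negative weights of the generators of the cones, and
there are at most $m(d+1)n^{4d}$ of them.

\begin{thm}
\label{t:main}
Let Assumptions~\ref{a:data} and~\ref{a:stable} hold. Let $\nu^n$ be any
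minimizer of (\ref{e:qp}), and let $G^n$ be the probability distribution
obtained from (\ref{e:G}) with $\nu^n$ in place of $\nu$. Then
\[
\|\nu^n-\nu\|\le Ce^{-cn}\qquad\mbox{and}\qquad\|G^n-G\|\le Ce^{-cn}.
\]
If the parameters of the model are rational, a minimizer is computed exactly in
time polynomial in $(2n)^d$ and in the size of the parameters. For a given
model, an error $\varepsilon$ in total variation is thus achieved with
$O(\log^{4d}(1/\varepsilon))$ terms and $(\log(1/\varepsilon))^{O(d)}$ bit
operations.
\end{thm}

\begin{proof}
We may assume that $n$ is large. By Theorem~\ref{t:erlang}, after normalization,
there is a feasible $\sigma^n$ with $\|\sigma^n-\nu\|\le Ce^{-cn}$. Hence
\[
\mathcal R(\nu^n)\le\mathcal R(\sigma^n)=\mathcal R(\sigma^n-\nu)\le Ce^{-cn}.
\]
Let $b=2n^3$. A distribution $p$ in $\EE_n$ has $\int e^x\ud p\le2^{n^3}$, and
so it has mass at most $e^{-n^3}$ beyond $b$. Therefore the restriction of
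$\nu^n$ to $[0,b]^d\times\MM$, once normalized, is a family $\sigma$ within
$Cne^{-n^3}$ of $\nu^n$, and $\mathcal R(\sigma)\le Ce^{-cn}$. By Fourier
inversion and the Cauchy--Schwarz inequality,
$|\sum_l\sigma_l(\cA_lf)|\le C\mathcal R(\sigma)\|f\|_{H^{3d}}$, where $H^{3d}$
is the Sobolev space. We may cut $f$ off outside $[-1,b+1]^d$, so that
(\ref{e:residual}) holds with $\varepsilon=Cb^{d/2}e^{-cn}$. By
Theorem~\ref{t:stability}, there is a number $\delta=Ce^{-cn}$ such that both
$\nu_l^n$ and $\sigma_l^n$ are within $\delta$ of $\nu_l$ in $\BL$-distance.

To pass to total variation, fix $l$, let $J$ be as in Section~\ref{s:erlang},
and let $a=\delta^{1/4}$. Define
$\vartheta(x)=\prod_{i\in J}\min(1,(x_i/a-1)^+)$. By (\ref{e:edge}), the
integrals of $1-\vartheta$ with respect to $\nu_l^n$ and $\sigma_l^n$ are at
most $Ca^c+C\delta/a$. A density $p$ from $\EE_n$ is unimodal and satisfies
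$xp(x)\le n^3$, so that its variation on $[a,\infty)$ is at most $2n^3/a$.
Mollifying at scale $\sqrt\delta$ in the coordinates $J$ thus changes
$\vartheta\nu_l^n$ and $\vartheta\sigma_l^n$ by at most $Cn^4\sqrt\delta/a$ in
total variation. The two mollified measures differ by at most
$C\delta/\sqrt\delta$. Consequently $\|\nu_l^n-\sigma_l^n\|\le Ce^{-cn}$, which
proves the first bound. The second follows from (\ref{e:G}), where $\gamma\le1$.

Finally, we expand (\ref{e:R}) as a quadratic form in the weights. Each
coefficient is a combination, with rational factors, of products of
one-dimensional integrals along the imaginary axis,
\[
\frac1{2\pi\ii}\int s^r\Big(\frac\lambda{\lambda-s}\Big)^k
\Big(\frac{\lambda'}{\lambda'+s}\Big)^{k'}\frac{\mathrm ds}{(1-s^2)^3},
\]
where $0\le r\le4$, $0\le k,k'\le n^3$ and
$\lambda,\lambda'\in\{2,4,\ldots,2^n\}$. Such an integral is the sum of the
residues at $-1$ and $-\lambda'$. It is a rational number, computed in time
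polynomial in $n$. Convex quadratic programs with rational data are solved
exactly in polynomial time (Kozlov, Tarasov and Khachiyan~\cite{ktk}).
\end{proof}

\begin{rem} \em
Let $K_n$ be the block-diagonal matrix whose $n$ blocks are the Erlang
sub-generators of order $n^3$ with rates $2,4,\ldots,2^n$. The entries of
$(I-e^{K_nx})\vone$ are the distribution functions of $\EE_n$. The row vector of
the distribution functions of $G^n$ in the $m$ phases is therefore
\[
\big(v(x_1)\otimes\cdots\otimes v(x_d)\big)^{\top}B_n,\qquad
v(x)=\begin{bmatrix}1\\(I-e^{K_nx})\vone\end{bmatrix},
\]
where $B_n$ is a non-negative matrix of weights. This is the counterpart in
dimension $d$ of the formula of~\cite{ln}, and the first entry of $v$ accounts
for the mass on the sticky faces. Every moment of $G^n$ is explicit. It
converges exponentially fast to the corresponding moment of $G$, as one sees by
splitting the integral at $|x|=2n^3$ and using (\ref{e:tail}).
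\end{rem}

\section{Observations}
\label{s:observations}

Assumption~\ref{a:stable} may be verified from the drifts and the directions of
reflection. Suppose that $Q_0$ is irreducible, with stationary probability
vector $(\alpha_j)$, and let $\bar\mu=\sum_j\alpha_j\mu_j$. There exist vectors
$h_j\in\RR^d$ such that $\sum_k(Q_0)_{jk}h_k=\bar\mu-\mu_j$. We call
\[
r_{ij}=R_je_i+\sum_k(Q_i)_{jk}h_k
\]
the effective direction of reflection on the face $i$ in phase $j$. Its second
term is the displacement eventually caused by the phase changes that the face
triggers.

\begin{lem}
\label{t:lyapunov}
Let Assumption~\ref{a:data} hold and let $Q_0$ be irreducible. Suppose that
there is a positive $C^1$ function $\Phi$ on $S\setminus\{0\}$, homogeneous of
degree one, such that $\bar\mu\cdot\nabla\Phi<0$ everywhere and
$r_{ij}\cdot\nabla\Phi<0$ on $\{x_i=0\}\setminus\{0\}$ for all $i$ and $j$. Then
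Assumption~\ref{a:stable} holds.
\end{lem}

\begin{proof}
The inequalities are uniform on the unit simplex, so that we may take $\Phi$
smooth, by approximation in $C^1$. Let $F$ be smooth and positive, and equal to
$\exp(\theta(\Phi(x)+h_j\cdot\nabla\Phi(x)))$ for $|x|\ge1$. Then
\begin{align*}
\cA_0F/F&=\theta\big(\bar\mu\cdot\nabla\Phi+O(1/|x|)\big)+O(\theta^2),\\
\cA_iF/F&=\theta\big(r_{ij}\cdot\nabla\Phi+O(1/|x|)\big)+O(\theta^2).
\end{align*}
For small $\theta>0$, we thus have $\cA_0F\le C-cF$ everywhere, and
$\cA_iF\le C$ on the face $i$. It\^o's formula for
$e^{-t}F(Z(t),\varphi(t))$, with localization and (\ref{e:renewal}), gives
$(1+c)UF\le F+C$.

Let $D$ be a closed ball in the interior of $S$. The process spends no time on
the boundary, and in the interior it is a free MMBM with irreducible phases.
Hence $U(z,D\times\{1\})>0$ for all $z$. This function of $z$ is continuous by
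Lemma~\ref{t:holder}, the proof of which does not use stability. For $z$ in
$D\times\{1\}$, the measure $U(z,\cdot)$ dominates a fixed multiple of the
Lebesgue measure on $D\times\{1\}$. Thus $U^2$ satisfies a minorization
condition on every compact set.

By Harris' theorem (Hairer and Mattingly~\cite{hm}), the drift and minorization
conditions imply that $U$ has a unique invariant distribution $\nu_0$, that
$\nu_0(F)<\infty$, and that $\|U^N(z,\cdot)-\nu_0\|\le CF(z)e^{-cN}$. The
semigroup commutes with $U$, and so $\nu_0$ is stationary. Finally,
$ce^{c|x|}\le F\le Ce^{C|x|}$.
\end{proof}

A pair $(\mu,R)$ is {\em fluid stable} if, for every $x\in S$, every solution of
the Skorokhod problem with matrix $R$ and input $x+\mu t$ converges to the
origin. For such a pair, Dupuis and Williams~\cite{dw} construct a positive
$C^2$ function $\Phi$ on $S\setminus\{0\}$, homogeneous of degree one, with
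$\mu\cdot\nabla\Phi<0$ everywhere and $Re_i\cdot\nabla\Phi<0$ on the face $i$.

\begin{cor}
\label{t:cases}
Let Assumption~\ref{a:data} hold and let $Q_0$ be irreducible.
Theorem~\ref{t:main} applies, for any stickiness parameters, in each of the
following cases:
\begin{itemize}
\item[(a)] $d=1$ and $\bar\mu<0$;
\item[(b)] $R_j=R$ for all $j$, $Q_1=\cdots=Q_d=0$, and $(\bar\mu,R)$ is fluid
stable;
\item[(c)] the parameters are sufficiently close to those of a model in (b);
\item[(d)] $m=1$, the SRBM is positive recurrent, and either $d\le3$ or $R$ is a
non-singular $M$-matrix.
\end{itemize}
\end{cor}

\begin{proof}
Take $\Phi(x)=x$ in case (a), and the function of Dupuis and Williams in cases
(b) and (c). In case (d), positive recurrence implies fluid stability. For
$d\le3$, see Bramson, Dai and Harrison~\cite{bdh}. For an $M$-matrix, positive
recurrence is equivalent to $R^{-1}\mu<0$ (Harrison and Williams~\cite{hw1}),
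and this condition makes all fluid paths drain.
\end{proof}

\section{Concluding remarks}
\label{s:conclusion}

In any fixed dimension, the cost of the stationary distribution of an
exponentially stable Markov-modulated Brownian network is polynomial in the
number of correct digits. The program (\ref{e:qp}) needs no information about
the singularities at the corners or about the decay rates of the tails. Its
solution does not involve the constants $\omega_{ij}$, so that one computation
serves for all degrees of stickiness.

The constants $C$ and $c$ depend on the model, in particular through the
spectral gaps in Lemma~\ref{t:vertex} and the rate in
Assumption~\ref{a:stable}. Our proof gives no numerical value for them, and
hence no stopping rule. We have not tried to reduce the exponent $4d$, and we
make no claim about the practical efficiency of (\ref{e:qp}) as it stands, or
about the cost when $d$ grows. Theorem~\ref{t:stability} holds for arbitrary
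non-negative measures, and so it may be used with smaller or adaptively chosen
families of distributions.

Two extensions are not covered. The first is to singular covariance matrices,
and in particular to networks of fluid queues, where the Gaussian term of
Lemma~\ref{t:release} is absent. The second is to the instantaneous resampling
of the phase studied in~\cite{ln}, which corresponds to infinite generators
$Q_i$.

\end{document}
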